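\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}

\title{A short proof of edge universality\\ for separable covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

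\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal Q=A^{1/2}XBX^\top A^{1/2}$, where $A$ and $B$ are deterministic and
non-negative definite, and $\sqrt N X$ is an $n\times N$ matrix of i.i.d.\ standardized
entries $q_{ij}$. We give a short proof of Yang's theorem that, at a regular edge, the
largest eigenvalue of $\mathcal Q$ fluctuates as in the Gaussian case under the sharp
condition $s^4\,\PP(|q_{11}|\ge s)\to0$. The proof makes no assumption on the third
moment, and it covers the joint law of any fixed number of largest eigenvalues. It uses
the resolvent at a single spectral parameter. One comparison inequality gives both the
bounds on this resolvent and the universality. Eigenvalue rigidity, bootstrapping over
scales, four moment matching and a separate analysis of the large entries are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A data matrix whose rows and columns are both correlated is often modeled as
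$Y=A^{1/2}XB^{1/2}$. Here $X$ is an $n\times N$ matrix with i.i.d.\ centered entries
$N^{-1/2}q_{ij}$ of variance $N^{-1}$, and $A$, $B$ describe the covariance in space and in
time. Tests for the presence of a signal are based on the largest eigenvalue of the
\emph{separable covariance matrix} $\mathcal Q=YY^\top$. \emph{Edge universality} says that,
for $n$ comparable to $N$, its fluctuations on the scale $N^{-2/3}$ do not depend on the law
of $q_{11}$.

For $B=I$, the Tracy--Widom limit was found for Gaussian data in \cite{Joh,ElK}, and
universality under high moment assumptions was proved in \cite{PY,BPZ,LS,KY}. The sharp
condition
\begin{equation}\label{tail}
\lim_{s\to\infty}s^4\,\PP(|q_{11}|\ge s)=0
\end{equation}
was identified by Lee and Yin \cite{LY} for Wigner matrices, and by Ding and Yang \cite{DY}
for diagonal $A$. Yang \cite{Yang} proved edge universality for general $A$ and $B$ under
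\eqref{tail}, provided that $\E q_{11}^3=0$ or that one of $A,B$ is diagonal. Wang and Qin
\cite{WQ} recently proved the underlying local laws without the third moment condition, and
observed that this removes the condition from the results that rest on them. The
Tracy--Widom law for Gram matrices with independent entries is in \cite{DY2}. For independent
columns with concentrated quadratic forms it is in \cite{CL,MFM}; that hypothesis covers
neither a general $B$ nor the tails allowed by \eqref{tail}.

The proof in \cite{Yang} has five stages:
\begin{enumerate}
\item local laws for diagonal $A,B$, by a stability analysis, fluctuation averaging and
polynomialization;
\item their extension to general $A,B$, by a comparison that is bootstrapped over scales;
\item rigidity and Green function comparison for light-tailed entries;
\item an iterated four moment comparison, which reaches entries of size $N^{-c}$;
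\item a low-rank perturbation argument for the remaining entries.
\end{enumerate}
The cumulant expansions of \cite{WQ} can replace the first two stages, but not the other three.

We prove the theorem by a more direct route. Only one resolvent $G$ appears, at distance
$\eta=N^{-2/3+2\e}$ above the edge. For Gaussian $X$ it is estimated by It\^o's formula. All
that we need to know about $G$ in general is encoded in one smooth function $S(X)$, a soft
maximum of suitably normalized resolvent entries. Where $S$ is bounded, changing an entry of
$X$ by \emph{any} amount $\oo(1)$ is harmless, so that the heavy tails require only a
truncation at level $\oo(1)$. Comparing a smooth step function of $S$ with the Gaussian case
shows that each unit increase of $S$ costs a factor $N^{-1/8}$ in probability. Hence $S$ is
bounded outside a negligible event. The same comparison, applied to a smoothed count of the
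eigenvalues above a threshold, gives universality. The derivatives of this count involve only
the spectrum near the threshold, so we never have to exclude outliers. Finally, a Gaussian
integration by parts removes the smoothing.

Several ingredients are borrowed. The Gaussian estimate uses the method of characteristics, as
in \cite{vSW,AH}; following it by a comparison is the idea of the zigzag strategy \cite{CES}.
The interpolation of the entry laws, the idea of a self-consistent comparison, and the
summation of third order terms against deterministic vectors are due to Knowles and Yin
\cite{KY}, and are also used in \cite{Yang}. Comparison of smoothed counting functions goes
back to \cite{EYY}, and soft maxima are familiar from Lindeberg-type arguments \cite{Cha,CCK}.
The density bound follows the usual scheme of Malliavin calculus \cite{Nua}. What we add is
the reduction to one spectral parameter, the function $S$ with its recursion, and the vector
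field used in the density bound. Apart from textbook facts about Gaussian matrices and
martingales, the only quoted result is the qualitative description of the limiting law in
Section \ref{sec_limit}.

Section \ref{sec_def} contains the model and the theorem. In Section \ref{sec_tools} we state
three tools, from which Section \ref{sec_main} deduces the theorem. The first tool is proved in
Sections \ref{sec_gauss} and \ref{sec_comp}, and the other two in Section \ref{sec_rest}.

\medskip
\noindent{\bf Conventions.} All statements are for large $N$. Constants $c,C>0$ may depend on
the constant $\tau$ below, on the law of $q_{11}$, and on parameters declared fixed. We write
$a\lesssim b$ or $a=\OO(b)$ for $|a|\le Cb$, and $a\sim b$ for $cb\le a\le Cb$. The operator,
Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_1$. An event
has \emph{high probability} if its complement has probability $\OO(N^{-D})$ for every fixed $D$.

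\section{Definitions and Main Result}\label{sec_def}

\subsection{Separable covariance matrices}

Let $\sigma_1\ge\dots\ge\sigma_n\ge0$ and $\tilde\sigma_1\ge\dots\ge\tilde\sigma_N\ge0$ be the
eigenvalues of the real symmetric matrices $A$ and $B$, and let $\pi_A,\pi_B$ be their empirical
distributions. The eigenvalues of $\mathcal Q$ are $\lambda_1\ge\lambda_2\ge\cdots$. Our
hypotheses are those of \cite{Yang}.

\begin{assumption}\label{ass}
The entries of $\sqrt N X$ are independent copies of a real random variable $q=q_{11}$ with
$\E q=0$ and $\E q^2=1$. For a constant $\tau\in(0,1)$,
\[
\tau\le n/N\le1,\qquad \sigma_1,\tilde\sigma_1\le\tau^{-1},\qquad
\pi_A([0,\tau]),\ \pi_B([0,\tau])\le1-\tau .
\]
\end{assumption}

The case $n>N$ reduces to this one by transposing $Y$. We write $X^G$ for the matrix in which
$q$ is standard Gaussian, and $\PP^G$ for its law.

\subsection{The limiting law}\label{sec_limit}

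For $\lambda$ in the upper half plane $\C_+$, consider the system
\begin{equation}\label{sce}
m_{1c}=-\frac1N\sum_{i}\frac{\sigma_i}{\lambda(1+\sigma_im_{2c})},\qquad
m_{2c}=-\frac1N\sum_{\mu}\frac{\tilde\sigma_\mu}{\lambda(1+\tilde\sigma_\mu m_{1c})}.
\end{equation}
We quote the following from \cite[Propositions 1.1, 1.2 and Theorem 3.1]{CH}. The system has a
unique solution in $\C_+^2$. The functions $m_{1c},m_{2c}$ are Stieltjes transforms of positive
measures on $[0,\infty)$. In $(0,\infty)$, both measures have the same support as the
deterministic approximation to the spectral distribution of $\mathcal Q$. Both functions have
nontangential limits on $(0,\infty)$, whose imaginary parts are continuous.

Let $\lambda_+$ be the right endpoint of the common support. Then $m_{1c}(\lambda_+)$ and
$m_{2c}(\lambda_+)$ are real. As in \cite{Yang}, the edge is assumed to be regular:
\begin{equation}\label{gap}
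1+m_{1c}(\lambda_+)\tilde\sigma_1\ge\tau,\qquad 1+m_{2c}(\lambda_+)\sigma_1\ge\tau .
\end{equation}
We shall work with singular values, so we put $E_+=\sqrt{\lambda_+}$ and
$m_j(\zeta)=\zeta m_{jc}(\zeta^2)$. Then \eqref{sce} reads
\begin{equation}\label{sce2}
m_1=-\frac1N\sum_i\frac{\sigma_i}{\zeta+\sigma_im_2},\qquad
m_2=-\frac1N\sum_\mu\frac{\tilde\sigma_\mu}{\zeta+\tilde\sigma_\mu m_1}.
\end{equation}

\begin{lemma}\label{lem_sqrt}
Under Assumption \ref{ass} and \eqref{gap} we have $E_+\sim1$. For $0<y\le c$ and $j=1,2$,
\[
|m_j(E_++\ii y)-m_j(E_+)|\sim\im m_j(E_++\ii y)\sim\sqrt y .
\]
\end{lemma}

\begin{proof}
At $\zeta=E_+$, the denominators in \eqref{sce2} are at least $\tau E_+$ by \eqref{gap}. Hence
$m_j(E_+)<0$, and the denominators are also at most $E_+$. Set
\[
\alpha_k=\frac1N\sum_i\frac{\sigma_i^k}{(E_++\sigma_im_2(E_+))^k},\qquad
\alpha'=\frac1N\sum_i\frac{\sigma_i}{(E_++\sigma_im_2(E_+))^2},
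\]
and define $\beta_k,\beta'$ in the same way from $\tilde\sigma_\mu$ and $m_1$. If
$\alpha_2\beta_2\ne1$, the implicit function theorem would continue $m_1,m_2$ analytically
across $E_+$, with real values on the real axis. This is impossible because $\lambda_+$ is in
the support. Thus $\alpha_2\beta_2=1$. Since $\alpha_2\sim\beta_2\sim E_+^{-2}$, we get
$E_+\sim1$, and then all of $\alpha_2,\alpha_3,\alpha',\beta_2,\beta_3,\beta'$ are $\sim1$.

Let $u_j=m_j(E_++\ii y)-m_j(E_+)$. As long as $|u_2|$ and $y$ are below a small constant,
Taylor expansion of \eqref{sce2} gives
\[
u_1=\alpha_2u_2-\alpha_3u_2^2+\ii\alpha'y+\OO(\mathcal E),\qquad
u_2=\beta_2u_1-\beta_3u_1^2+\ii\beta'y+\OO(\mathcal E),
\]
where $\mathcal E=|u_2|^3+y|u_2|+y^2$. Eliminating $u_1$, we find
\[
(\beta_2\alpha_3+\beta_3\alpha_2^2)\,u_2^2=\ii(\beta_2\alpha'+\beta')\,y+\OO(\mathcal E).
\]
This implies $|u_2|\lesssim\sqrt y$, so by continuity from $y=0$ the expansion is valid for all
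$y\le c$. It follows that $u_2=\pm c'e^{\ii\pi/4}\sqrt y+\OO(y)$ with $c'\sim1$, and that
$u_1=\alpha_2u_2+\OO(y)$. The sign is $+$, because $\im m_{2c}>0$ gives $\im u_2\ge-Cy$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{main}
Suppose that Assumption \ref{ass}, \eqref{gap} and \eqref{tail} hold. Then for every fixed
$k\ge1$ and $y_1,\dots,y_k\in\R$,
\[
\lim_{N\to\infty}\Big[\PP\big(N^{2/3}(\lambda_j-\lambda_+)\le y_j,\ j\le k\big)
-\PP^G\big(N^{2/3}(\lambda_j-\lambda_+)\le y_j,\ j\le k\big)\Big]=0 .
\]
\end{theorem}

\begin{remark}
The main theorem of \cite{Yang} is the case $k=1$, under the further hypothesis that
$\E q^3=0$ or that $A$ or $B$ is diagonal. That paper also proves local laws on a spectral
domain and the rigidity of eigenvalues. We neither use nor reprove these.
\end{remark}

\section{Basic notations and tools}\label{sec_tools}

\subsection{Notations}

The hypotheses of Theorem \ref{main} are in force from now on. Fix $\e=10^{-3}$ and set
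\[
\rho=N^{-1/3+\e},\qquad \eta=\rho^2,\qquad z=E_++\ii\eta,\qquad \ell=N^{-2/3-2\e}.
\]
We often use that $N\rho^3=N^{3\e}\ge1$. Let $s_j=s_j(X)=\sqrt{\lambda_j}$ be the singular
values of $Y=A^{1/2}XB^{1/2}$, and put
\[
H=\begin{pmatrix}0&Y\\Y^\top&0\end{pmatrix},\qquad G=(H-z)^{-1}.
\]
The nonzero eigenvalues of $H$ are the nonzero numbers $\pm s_j$, and $G^\top=G$.

The indices $i,i'$ run over $\{1,\dots,n\}$, the index $\mu$ over $\{n+1,\dots,n+N\}$, and
$a,b$ over both sets. Let $w_a$ be the $a$-th column of $A^{1/2}\oplus B^{1/2}$. The entries
of $X$ are denoted by $x_e$ with $e=(i,\mu)$, and $\partial_e=\partial/\partial x_e$. Then
\[
H=\sum_ex_eV_e,\qquad V_e=w_iw_\mu^\top+w_\mu w_i^\top,\qquad
\sum_aw_aw_a^\top=A\oplus B\le\tau^{-1}.
\]
For real vectors $u,v$ we write $G_{uv}=u^\top Gv$. \emph{A subscript $a$ always stands for the
vector $w_a$}, so that $G_{ua}=u^\top Gw_a$ and $G_{ab}=w_a^\top Gw_b$. We write $\mathcal G$
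for the matrix $(G_{ab})_{a,b}$. The same subscripts are used for the deterministic matrix
\[
\Pi=-(z+M)^{-1},\qquad M=m_2A\oplus m_1B,\qquad m_j=m_j(z).
\]
By \eqref{gap}, \eqref{sce2} and Lemma \ref{lem_sqrt},
\begin{equation}\label{Pi}
\|\Pi\|\lesssim1,\quad \|\im\Pi\|\lesssim\rho,\quad \im m_j\sim\rho,\quad
m_1=\frac1N\sum_i\Pi_{ii},\quad m_2=\frac1N\sum_\mu\Pi_{\mu\mu}.
\end{equation}

\begin{definition}[Control function]
Let $\mathcal W$ consist of the vectors $w_a$ and the two vectors
\[
\mathbf a_0=N^{-1/2}\sum_i(\re\Pi_{ii})\,w_i,\qquad
\mathbf b_0=N^{-1/2}\sum_\mu(\re\Pi_{\mu\mu})\,w_\mu .
\]
All of them are real and have norm $\OO(1)$. Put $D_a=G_{aa}-\re\Pi_{aa}$, and let
$\mathcal F$ be the following family of functions of $X$:
\[
\pm\re G_{uv},\quad \pm\rho^{-1}\im G_{uv}\quad(u,v\in\mathcal W),\qquad
\Phi_*=\frac1{N\rho}\sum_a|D_a|^2 .
\]
We define
\[
S(X)=\frac1{\log N}\log\sum_{\Phi\in\mathcal F}N^{\Phi(X)} .
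\]
\end{definition}

Since $|\mathcal F|\le N^3$, we have
\begin{equation}\label{softmax}
\max_{\Phi\in\mathcal F}\Phi\le S\le\max_{\Phi\in\mathcal F}\Phi+3 .
\end{equation}

\subsection{Main tools}

We first truncate the entries without changing their mean or variance. This is the only use of
\eqref{tail}.

\begin{lemma}[Truncation]\label{lem_trunc}
There are a sequence $\delta=\delta_N\to0$ and matrices $X^0,X^1$, each with i.i.d.\ entries
satisfying
\begin{equation}\label{adm}
\E x_e=0,\qquad \E x_e^2=N^{-1},\qquad \E x_e^4\lesssim N^{-2}\log N,\qquad |x_e|\le\delta,
\end{equation}
such that $X^1=X$ with probability $1-\oo(1)$, and $X^0=X^G$ with high probability.
\end{lemma}

\begin{proof}
Let $\omega(T)=\sup_{s\ge T}s^4\,\PP(|q|\ge s)$, and take
\[
\delta=2\max\{N^{-1/4},\omega(N^{1/4})^{1/8}\},\qquad T=\delta\sqrt N/2,\qquad p=\omega(T)/T^4 .
\]
Then $T\ge N^{1/4}$ and $N^2p\le\omega(N^{1/4})^{1/2}\to0$. On an enlarged probability space,
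choose an event $\Omega\supset\{|q|>T\}$ of probability exactly $p$. We have
\[
\E[q^2;\Omega]\le T^2p+\int_T^\infty2s\,\PP(|q|>s)\,\dd s\le2T^2p .
\]
If $p>0$, let $b^2=\E[q^2\mid\Omega]\le2T^2$, and replace $q$ on $\Omega$ by a variable with
values $\pm b$ and conditional mean $\E[q\mid\Omega]$. The resulting variable has mean $0$ and
variance $1$, and it is bounded by $2T$. Its fourth moment is at most
$\int_0^T4s^3\,\PP(|q|>s)\,\dd s+4T^4p\lesssim\log N$. Doing this independently for each entry
gives $X^1$. For $X^0$, do the same to a Gaussian variable with the same $T$. In that case $p$
is smaller than any power of $N$.
\end{proof}

For $\theta\in[0,1]$, let $X^\theta$ have i.i.d.\ entries whose law is the mixture of the entry
laws of $X^0$ and $X^1$ with weights $1-\theta$ and $\theta$. These entries also satisfy
\eqref{adm}.

\begin{theorem}[Resolvent bound]\label{thm_S}
For every fixed $D$ there is a constant $K$ such that $\PP(S(X^\theta)>K)\le N^{-D}$ for all
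$\theta\in[0,1]$.
\end{theorem}

\begin{theorem}[Comparison]\label{thm_comp}
Fix $k$, and let $|E_j-E_+|\le\eta$ for $j\le k$. For $\theta,\theta'\in\{0,1\}$,
\[
\PP\big(s_j(X^\theta)\le E_j,\ j\le k\big)\le
\PP\big(s_j(X^{\theta'})\le E_j+\ell,\ j\le k\big)+N^{-1/20}.
\]
\end{theorem}

\begin{lemma}[Anti-concentration]\label{lem_anti}
For fixed $j$ and every interval $I\subset[E_+-\eta,E_++\eta]$ of positive length,
\[
\PP^G(s_j\in I)\lesssim N\rho|I|+e^{-N/2}.
\]
\end{lemma}

\section{Proof of Theorem \ref{main}}\label{sec_main}

Let $E_j=(\lambda_++y_jN^{-2/3})^{1/2}$. Since $E_+\sim1$, we have $|E_j-E_+|+\ell\le\eta$. Put
\[
P^\theta(h)=\PP\big(s_j(X^\theta)\le E_j+h,\ j\le k\big).
\]
By Lemma \ref{lem_trunc}, it suffices to show that $P^1(0)-P^0(0)\to0$. Theorem
\ref{thm_comp} gives
\[
P^0(-\ell)-N^{-1/20}\le P^1(0)\le P^0(\ell)+N^{-1/20}.
\]
The number $P^0(0)$ also lies between $P^0(-\ell)$ and $P^0(\ell)$. By Lemmas \ref{lem_trunc}
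and \ref{lem_anti},
\[
P^0(\ell)-P^0(-\ell)\le\sum_{j\le k}\PP\big(|s_j(X^0)-E_j|\le\ell\big)\lesssim N\rho\ell=N^{-\e}.
\]
This proves the theorem. \qed

\section{Proof of Theorem \ref{thm_S}: Gaussian $X$}\label{sec_gauss}

\begin{proposition}\label{prop_gauss}
Let $X=X^G$. Uniformly in deterministic real vectors $u,u'$ of norm $\OO(1)$, we have
$|G_{uu'}-\Pi_{uu'}|\le\rho$ with high probability.
\end{proposition}

With \eqref{Pi}, \eqref{softmax} and a union bound, this gives a constant $K_0$ such that
\begin{equation}\label{S0}
S(X^G)\le K_0\quad\text{and}\quad S(X^0)\le K_0\qquad\text{with high probability.}
\end{equation}

\begin{proof}
Let $x_e(t)$, $0\le t\le1$, be independent Brownian motions with $\E x_e(t)^2=t/N$. In this
proof $G$ denotes
\[
G(t)=\Big(\sum_ex_e(t)V_e-z-(1-t)M\Big)^{-1}.
\]
Thus $G(0)=\Pi$, and $G(1)$ is the resolvent to be estimated. Put
\[
d_1=\frac1N\sum_iG_{ii}-m_1,\qquad d_2=\frac1N\sum_\mu G_{\mu\mu}-m_2,\qquad
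\Delta=\max_{j=1,2}\frac{|d_j|}{\im m_j}.
\]
We have $V_eGV_e=G_{\mu\mu}w_iw_i^\top+G_{ii}w_\mu w_\mu^\top+G_{i\mu}V_e$. So for real $v$,
It\^o's formula gives
\begin{equation}\label{ito}
\dd G_{vv}=-2\sum_eG_{vi}G_{v\mu}\,\dd x_e
+\Big(d_2\sum_iG_{vi}^2+d_1\sum_\mu G_{v\mu}^2\Big)\dd t
+\frac2N\sum_eG_{vi}G_{i\mu}G_{\mu v}\,\dd t .
\end{equation}
Let $\mathcal V$ consist of $u\pm u'$ and the vectors $w_a$. Let $t_*$ be the first time at
which $\Delta\ge N^{-\e}$, or $|G_{vv}-\Pi_{vv}|\ge\rho$ for some $v\in\mathcal V$; put $t_*=1$
if there is no such time. We show that with high probability neither inequality holds at time
$t_*$. By continuity $t_*=1$ then, and the proposition follows by polarization. Below,
$t\le t_*$ and $v\in\mathcal V$.

\medskip\noindent{\bf Step 1: the Ward identity.}
Since $\|\im M\|\lesssim\rho$, for small $c$ we have $\eta+(1-t)\im M\ge r\im M$, where
$r=r_t=1-t+c\rho$. Therefore
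\[
\im G=G^*\big(\eta+(1-t)\im M\big)G\ge r\,G^*(\im M)G .
\]
Evaluating this at $v$ gives
\begin{equation}\label{wardt}
\im m_2\sum_i|G_{vi}|^2+\im m_1\sum_\mu|G_{v\mu}|^2\le\frac{\im G_{vv}}r .
\end{equation}
Evaluating it at $\sum_ay_aw_a$, for complex $y$, gives
$\rho r\|\mathcal Gy\|^2\lesssim\|y\|\,\|\mathcal Gy\|$. As $\im G_{vv}\lesssim\rho$, we obtain
\begin{equation}\label{wardt2}
\sum_a|G_{va}|^2\lesssim\frac1r,\qquad \|\mathcal G\|_{\HS}^2\lesssim\frac Nr,\qquad
\|\mathcal G\|\lesssim\frac1{\rho r}.
\end{equation}
By \eqref{wardt}, the first drift in \eqref{ito} is at most $\Delta\im G_{vv}/r$ in absolute
value. By \eqref{wardt2}, the second is $\OO(1/(N\rho r^2))$, and its integral up to time $t$
is $\OO(1/(N\rho r_t))$.

We also recall the exponential martingale inequality: a continuous martingale that starts at
$0$, and whose quadratic variation is at most a deterministic $b^2$, stays $\OO(b\log N)$ with
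high probability.

\medskip\noindent{\bf Step 2: the averages.}
Sum \eqref{ito} over $v=w_i$ and divide by $N$ to get an equation for $d_1$. The quadratic
variation of its martingale part grows at rate
\[
\frac4{N^3}\sum_{i,\mu}\Big|\sum_{i'}G_{ii'}G_{i'\mu}\Big|^2
\le\frac4{N^3}\|\mathcal G\|^2\|\mathcal G\|_{\HS}^2\lesssim\frac1{N^2\rho^2r^3},
\]
so it is $\OO((N\rho r_t)^{-2})$ at time $t$. Apply the martingale inequality to the stopped
martingale, up to time $1$ and up to each of the $\OO(\log N)$ times at which $r_t/r_0$ is a
power of $1/2$. With high probability, the martingale part is then $\OO(\log N/(N\rho r_t))$
for all $t\le t_*$. The first drift contributes at most
\[
\frac\Delta r\cdot\frac1N\sum_i\im G_{ii}\le\frac{\Delta(1+\Delta)}r\,\im m_1 .
\]
The same bounds hold for $d_2$. Thus, with $\kappa=1+N^{-\e}$ and $h=C\log N/(N\rho^2)$,
\[
\Delta_t\le\frac h{r_t}+\kappa\int_0^t\frac{\Delta_s}{r_s}\,\dd s .
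\]
Since $(r_s/r_t)^{\kappa}\le2r_s/r_t$, Gr\"onwall's inequality gives
\[
\Delta_t\le\frac h{r_t}+\kappa\int_0^t\frac h{r_s^2}\Big(\frac{r_s}{r_t}\Big)^{\kappa}\dd s
\lesssim\frac{h\log N}{r_t}\lesssim N^{-3\e}\log^2N=\oo(N^{-\e}).
\]

\medskip\noindent{\bf Step 3: the entries.}
By \eqref{wardt2}, the martingale in \eqref{ito} has quadratic variation
$\lesssim\int_0^1(Nr_s^2)^{-1}\dd s\lesssim(N\rho)^{-1}$. Hence, with high probability,
\[
|G_{vv}-\Pi_{vv}|\lesssim\frac{\log N}{\sqrt{N\rho}}+N^{-\e}\rho\log N+\frac1{N\rho^2}=\oo(\rho)
\]
for all $t\le t_*$ and $v\in\mathcal V$. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm_S}: self-consistent comparison}\label{sec_comp}

\subsection{Interpolation}

In the deterministic statements below, $X$ is a point of the cube
$[-\delta,\delta]^{n\times N}$. Let $L_e(X)$ be the segment of points of the cube that agree
with $X$ outside the entry $e$.

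\begin{definition}
For a smooth real function $F$ on $\R^{n\times N}$, set
$\gamma_e(F)=\max_{1\le k\le4}\sup_{L_e(X)}|\partial_e^kF|$ and
\[
[F]_X=\max_e\gamma_e(F)+\frac1{N\rho}\Big(\sum_e\gamma_e(F)^2\Big)^{1/2}
+\frac1{N^2\rho^2}\Big|\sum_e\partial_e^3F(X)\Big| .
\]
\end{definition}

For each $X$ this is a seminorm in $F$. It controls the error of the comparison, and it obeys
a chain rule.

\begin{lemma}\label{lem_interp}
For every smooth $F$ and $\theta\in[0,1]$,
\[
\Big|\frac{\dd}{\dd\theta}\E F(X^\theta)\Big|\le N^{-1/7}\,\E[F]_{X^\theta}.
\]
\end{lemma}

\begin{proof}
Let $x^0,x^1$ have the entry laws of $X^0,X^1$ and be independent of $X^\theta$. Let $F_e(x)$
be the value of $F$ when the entry $e$ of $X^\theta$ is replaced by $x$. Differentiating the
product measure gives
\[
\frac{\dd}{\dd\theta}\E F(X^\theta)=\sum_e\E\big(F_e(x^1)-F_e(x^0)\big).
\]
Expand $F_e$ to third order around the actual entry $y=x_e^\theta$. Given $X^\theta$, the mean
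of $(x^1-y)^k-(x^0-y)^k$ vanishes for $k\le2$. For $k=3$ it equals the constant
$\E(x^1)^3-\E(x^0)^3=\OO(N^{-3/2}\log N)$. The remainder is
$\OO\big(\gamma_e(F)(|x^0|^4+|x^1|^4+y^4)\big)$. The segment $L_e(X^\theta)$ does not depend on
$y$, so $\gamma_e(F)$ is independent of $(x^0,x^1,y)$. By \eqref{adm} and Cauchy--Schwarz,
\begin{align*}
\Big|\frac{\dd}{\dd\theta}\E F(X^\theta)\Big|
&\lesssim\log N\cdot\E\Big(N^{-3/2}\Big|\sum_e\partial_e^3F(X^\theta)\Big|
+N^{-2}\sum_e\gamma_e(F)\Big)\\
&\le\log N\,(N^{1/2}\rho^2+\rho)\,\E[F]_{X^\theta}.
\end{align*}
Finally, $\rho\le N^{1/2}\rho^2=N^{-1/6+2\e}$.
\end{proof}

\begin{lemma}[Chain rule]\label{lem_chain}
Fix $k$. Let $\mathbf F=(F_1,\dots,F_k)$ satisfy $[F_j]_X\le Q$, where $Q\ge1$. Suppose that
the derivatives of $f$ of orders $1$ to $4$ are bounded by $\Lambda$ on
$\mathbf F(\bigcup_eL_e(X))$. Then $[f(\mathbf F)]_X\lesssim\Lambda Q^4$.
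\end{lemma}

\begin{proof}
The usual chain rule gives $\gamma_e(f(\mathbf F))\lesssim\Lambda Q^3\sum_j\gamma_e(F_j)$ and,
at the point $X$,
\[
\partial_e^3f(\mathbf F)=\sum_j(\partial_jf)(\mathbf F)\,\partial_e^3F_j
+\OO\Big(\Lambda Q\sum_j\gamma_e(F_j)^2\Big).
\]
The coefficients $(\partial_jf)(\mathbf F)$ do not depend on $e$. Now sum over $e$.
\end{proof}

\subsection{Derivatives of the resolvent}

In this subsection $X$ is a point of the cube with $S(X)\le K$, for a fixed $K$. By
\eqref{softmax}, for $u,v\in\mathcal W$,
\begin{equation}\label{good}
|G_{uv}|\lesssim1,\qquad|\im G_{uv}|\lesssim\rho,\qquad\sum_a|D_a|^2\lesssim N\rho .
\end{equation}
The Ward identity and Cauchy--Schwarz then give
\begin{equation}\label{ward}
\sum_a|G_{ua}|^2\lesssim\|Gu\|^2=\frac{\im G_{uu}}\eta\lesssim\frac1\rho,\qquad
\sum_a|G_{ua}|\lesssim\sqrt{N/\rho}\le N\rho .
\end{equation}
Put $R_e(u)=|G_{ui}|+|G_{u\mu}|$, evaluated at $X$. Then
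\begin{equation}\label{R}
R_e(u)\lesssim1,\qquad\sum_eR_e(u)^2\lesssim N/\rho\le N^2\rho^2 .
\end{equation}

\begin{lemma}\label{lem_der}
Let $u,v\in\mathcal W$ and $1\le k\le4$. Everywhere on $L_e(X)$,
\begin{equation}\label{der1}
|\partial_e^kG_{uv}|\lesssim R_e(u)R_e(v),\quad
|\im\partial_e^kG_{uv}|\lesssim\rho\big(R_e(u)+R_e(v)\big),\quad
\eta\|\partial_e^kG\|_1\lesssim\rho .
\end{equation}
At the point $X$,
\begin{equation}\label{der3}
\Big|\sum_e\partial_e^3G_{uv}\Big|\lesssim N,\qquad
\eta\Big\|\sum_e\partial_e^3G\Big\|_1\lesssim N^2\rho^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $V_e=W_eJW_e^\top$, where $W_e=(w_i,w_\mu)$ and
$J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let $G$ be the resolvent at $X$,
and let $g$ be the $2\times2$ matrix $W_e^\top GW_e$. Adding $t$ to $x_e$, with
$|t|\le2\delta$, changes the resolvent to
\begin{equation}\label{wood}
G-GW_e\,T(t)\,W_e^\top G,\qquad T(t)=t(J+tg)^{-1}=tJ-t^2JgJ+t^3JgJgJ-\cdots .
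\end{equation}
Since $g=\OO(1)$ and $\delta\to0$, we have $T^{(k)}(t)=\OO(1)$. Replacing $g$ by $\re g$ makes
$T^{(k)}(t)$ real and changes it by $\OO(\rho)$, so $\im T^{(k)}(t)=\OO(\rho)$. The vector
$W_e^\top Gu$ has norm at most $R_e(u)$ and imaginary part $\OO(\rho)$, and likewise for $v$.
Also $\|GW_e\|_{\HS}^2\lesssim1/\rho$. Differentiating \eqref{wood} now gives \eqref{der1}.

Next, $JgJgJ=G_{ii}G_{\mu\mu}J+\mathcal E_e$ with $\|\mathcal E_e\|\lesssim|G_{i\mu}|$. The sum
over $e$ of the main terms factorizes. With $\mathbf a=\sum_iG_{ii}w_i$ and
$\mathbf b=\sum_\mu G_{\mu\mu}w_\mu$,
\begin{equation}\label{third}
-\frac16\sum_e\partial_e^3G=G(\mathbf a\mathbf b^\top+\mathbf b\mathbf a^\top)G
+\sum_eGW_e\mathcal E_eW_e^\top G .
\end{equation}
The vector $\mathbf a-\sqrt N\mathbf a_0=\sum_iD_iw_i$ has norm $\OO(\sqrt{N\rho})$. Hence, by
\eqref{good} and \eqref{ward},
\[
|u^\top G\mathbf a|\lesssim\sqrt N+\|Gu\|\sqrt{N\rho}\lesssim\sqrt N,\qquad
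\|G\mathbf a\|\lesssim\sqrt{N/\rho}+\eta^{-1}\sqrt{N\rho}\lesssim\sqrt{N/\rho^3},
\]
and the same holds for $\mathbf b$. So the first term of \eqref{third} has $(u,v)$ entry
$\OO(N)$, and $\eta$ times its trace norm is $\lesssim N/\rho\le N^2\rho^2$. For the second
term we use \eqref{ward}. Its $(u,v)$ entry is at most a constant times
\[
\sum_e|G_{i\mu}|\big(R_e(u)^2+R_e(v)^2\big)
\lesssim\sum_a\big(|G_{ua}|^2+|G_{va}|^2\big)\sum_b|G_{ab}|\lesssim N,
\]
and $\eta$ times its trace norm is $\lesssim\rho\sum_e|G_{i\mu}|\lesssim N^2\rho^2$.
\end{proof}

\begin{lemma}\label{lem_S}
If $S(X)\le K$, then $|S-S(X)|\lesssim\delta$ on every $L_e(X)$, and $[S]_X\le N^{\oo(1)}$.
\end{lemma}

\begin{proof}
We first show that $[\Phi]_X\lesssim1$ for all $\Phi\in\mathcal F$. If $\Phi$ is
$\pm\re G_{uv}$ or $\pm\rho^{-1}\im G_{uv}$, Lemma \ref{lem_der} gives
$\gamma_e(\Phi)\lesssim R_e(u)+R_e(v)$ and $|\sum_e\partial_e^3\Phi|\lesssim N/\rho$. The claim
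then follows from \eqref{R}.

Now consider $\Phi_*$. By \eqref{der1}, $D_a=\OO(1)$ on $L_e(X)$, and
\[
\gamma_e(\Phi_*)\lesssim\frac1{N\rho}\sum_aR_e(w_a)^2\lesssim\frac1{N\rho^2}\le\rho .
\]
At $X$ we have $\partial_eD_a=-2G_{ai}G_{a\mu}$ and
$\partial_e^3|D_a|^2=2\re(\overline{D_a}\,\partial_e^3D_a)
+6\re(\overline{\partial_eD_a}\,\partial_e^2D_a)$. By Lemma \ref{lem_der} and \eqref{ward},
\[
\Big|\sum_e\partial_e^3|D_a|^2\Big|
\lesssim N+\sum_{i,\mu}\big(|G_{ai}|^2|G_{a\mu}|+|G_{ai}||G_{a\mu}|^2\big)\lesssim N .
\]
Thus $|\sum_e\partial_e^3\Phi_*|\lesssim N/\rho\le N^2\rho^2$, and $[\Phi_*]_X\lesssim1$.

In particular, $|\Phi-\Phi(X)|\le C\delta$ on each segment for every $\Phi$, and so the same is
true of $S$. Write
\[
N^{S-S(X)}=\sum_{\Phi\in\mathcal F}N^{\Phi(X)-S(X)}\,N^{\Phi-\Phi(X)} .
\]
This is a convex combination, with constant weights, of the functions $N^{\Phi-\Phi(X)}$. On
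the segments these take values in $[N^{-C\delta},N^{C\delta}]$, and by Lemma \ref{lem_chain}
their seminorms are $\OO(N^{C\delta}\log^4N)$. Both properties pass to the convex combination.
Applying Lemma \ref{lem_chain} to the logarithm gives
$[S]_X\lesssim N^{8C\delta}\log^{16}N=N^{\oo(1)}$.
\end{proof}

\subsection{Conclusion of the proof}

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on
$[1,\infty)$. For fixed $K\ge K_0$, let $F=\chi(3(S-K)-1)$. Then
$\mathbf 1(S>K+1)\le F\le\mathbf 1(S>K)$. We claim that on the whole cube
\begin{equation}\label{key}
[F]_X\le N^{\oo(1)}\,\mathbf 1(S(X)>K).
\end{equation}
Indeed, if $[F]_X\ne0$, then some $L_e(X)$ contains a point $X'$ with
$K+\frac13\le S(X')\le K+\frac23$. Since $X\in L_e(X')$, Lemma \ref{lem_S} at $X'$ shows that
$K<S(X)<K+1$. Lemmas \ref{lem_S} and \ref{lem_chain} at $X$ then give \eqref{key}.

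Let $p(K)=\sup_\theta\PP(S(X^\theta)>K)$. By Lemma \ref{lem_interp} and \eqref{key},
\[
p(K+1)\le\PP(S(X^0)>K)+N^{-1/8}p(K).
\]
By \eqref{S0}, the first term on the right is smaller than any power of $N$. Hence
$p(K_0+l)\lesssim N^{-l/8}$ for every fixed integer $l\ge0$. Taking $l>8D$ proves Theorem
\ref{thm_S}. \qed

\section{Proof of Theorem \ref{thm_comp} and Lemma \ref{lem_anti}}\label{sec_rest}

For $|E-E_+|\le\eta$, define the smoothed counting function
\[
\mathcal N_E=\Tr\chi\big((H-E)/\ell\big).
\]

\begin{lemma}\label{lem_count}
Fix $K$. If $X$ is in the cube and $S(X)\le K$, then $[\mathcal N_E]_X\lesssim N^{20\e}$.
\end{lemma}

\begin{proof}
Let $\psi(x)=(\eta\ell)^{-1}(x-z)^2\chi'((x-E)/\ell)$. Since $\partial_eG=-GV_eG$,
\begin{equation}\label{dN}
\partial_e\mathcal N_E=\ell^{-1}\Tr\big[\chi'((H-E)/\ell)V_e\big]
=-\eta\Tr\big[\psi(H)\,\partial_eG\big].
\end{equation}
We express $\psi(H)$ through the unitary matrix $U=(H-\bar z)(H-z)^{-1}=1+2\ii\eta G$. The
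substitution $x=E_++\eta\cot(\varphi/2)$ gives $(x-\bar z)/(x-z)=e^{\ii\varphi}$. Since $\psi$
is supported in $|x-E_+|\le2\eta$, it becomes a smooth periodic function of $\varphi$, with
$C^4$ norm $\lesssim(\eta/\ell)^5=N^{20\e}$. Let $c_m$ be its Fourier coefficients. By
Parseval's identity and Cauchy--Schwarz,
\[
\psi(H)=\sum_{m\in\mathbb Z}c_mU^m,\qquad\sum_m(1+|m|)^3|c_m|\lesssim N^{20\e}.
\]
On $L_e(X)$, for $1\le k\le3$, \eqref{der1} and $U^{-1}=U^*$ give
$\|\partial_e^kU^{\pm1}\|\lesssim\rho$. By the Leibniz rule and unitarity,
$\|\partial_e^kU^m\|\lesssim|m|^k\rho$. Consequently
\[
\|\psi(H)\|\lesssim N^{20\e},\qquad\|\partial_e^k\psi(H)\|\lesssim N^{20\e}\rho .
\]
Differentiating \eqref{dN} and using \eqref{der1} again, we get on $L_e(X)$
\[
\partial_e^k\mathcal N_E=-\eta\Tr\big[\psi(H)\,\partial_e^kG\big]+\OO(N^{20\e}\rho^2),
\qquad1\le k\le4 .
\]
Thus $\gamma_e(\mathcal N_E)\lesssim N^{20\e}\rho$ by \eqref{der1}, and
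$|\sum_e\partial_e^3\mathcal N_E(X)|\lesssim N^{20\e}N^2\rho^2$ by \eqref{der3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_comp}]
We have $\#\{l:s_l\ge E+\ell\}\le\mathcal N_E\le\#\{l:s_l>E\}$. Therefore the function
$F=\prod_{j\le k}\big(1-\chi(\mathcal N_{E_j}-j+1)\big)$ satisfies
\[
\mathbf 1(s_j\le E_j,\ j\le k)\le F\le\mathbf 1(s_j\le E_j+\ell,\ j\le k).
\]
Where $S(X)\le K$, Lemmas \ref{lem_count} and \ref{lem_chain} give $[F]_X\lesssim N^{80\e}$.
On the whole cube $[F]_X\le N^C$, with $C$ independent of $K$. This follows from the same
computation, with the trivial bound $\|\partial_e^lG\|_1\lesssim\eta^{-l-1}$ in place of Lemma
\ref{lem_der}. Choose $K$ by Theorem \ref{thm_S} with $D=C$. Then
$\E[F]_{X^\theta}\lesssim N^{80\e}$ for all $\theta$, and Lemma \ref{lem_interp} yields
\[
|\E F(X^1)-\E F(X^0)|\lesssim N^{-1/7+80\e}=\oo(N^{-1/20}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_anti}]
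Here $X=X^G$. We use the standard bounds $\PP(\|X\|>3)\le e^{-N/2}$ and $\E\|X\|^4\lesssim1$
\cite[Theorem II.13]{DS}. Let $\mathcal G_1=(G_{ii'})_{i,i'}$ be the upper left block of
$\mathcal G$. We integrate by parts along the vector field
\[
Z(X)=(\im\mathcal G_1)\,X\in\R^{n\times N},
\]
which moves the singular values near $E_+$ upwards at speed of order $1/\eta$.

To see this, note that after orthogonal changes of basis $Y$ consists of zeros and of a
$\operatorname{rank}A\times\operatorname{rank}B$ block that has a density. Both ranks are at
least $\tau^2N$, so $s_j$ is almost surely positive and simple. Let $u,v$ be unit vectors with
$Yv=s_ju$ and $Y^\top u=s_jv$. Then $\nabla s_j=A^{1/2}uv^\top B^{1/2}$. Moreover, $u$ is an
eigenvector of the upper left block of $\im G$, with eigenvalue
\[
\phi(s_j)=\frac12\im\Big(\frac1{s_j-z}+\frac1{-s_j-z}\Big)>0 .
\]
Since $\im\mathcal G_1$ is this block multiplied by $A^{1/2}$ on both sides,
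\[
\langle\nabla s_j,Z\rangle=u^\top A^{1/2}ZB^{1/2}v=s_j\,\phi(s_j)\,u^\top Au\ge0 .
\]
Also $s_j^2=(u^\top A^{1/2}XB^{1/2}v)^2\le(u^\top Au)\|X\|^2\|B\|$. So on the event
$\{s_j\in I,\ \|X\|\le3\}$ we have $\langle\nabla s_j,Z\rangle\ge c/\eta$.

Take a smooth function $f$ with bounded derivative such that $0\le f\le2|I|$ and
$f'\ge\mathbf 1_I$. Put $\xi=\sum_e(Nx_eZ_e-\partial_eZ_e)$. The function $f(s_j)$ is
Lipschitz in $X$, so Gaussian integration by parts gives
\begin{equation}\label{ibp}
\frac c\eta\,\PP(s_j\in I,\ \|X\|\le3)\le\E\big[f'(s_j)\langle\nabla s_j,Z\rangle\big]
=\E[f(s_j)\,\xi]\le2|I|\,(\E\xi^2)^{1/2}.
\end{equation}
Two more integrations by parts give the usual identity
\[
\E\xi^2=N\,\E\|Z\|_{\HS}^2+\E\sum_{e,e'}\partial_eZ_{e'}\,\partial_{e'}Z_e
\le N\,\E\|Z\|_{\HS}^2+\E\sum_e\|\partial_eZ\|_{\HS}^2 .
\]
From $\partial_eG_{ab}=-G_{ai}G_{\mu b}-G_{a\mu}G_{ib}$ we get
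$\sum_e\|\partial_e\mathcal G\|_{\HS}^2\le4\|\mathcal G\|_{\HS}^4$. Hence
\[
\|Z\|_{\HS}^2\le\|X\|^2\|\mathcal G\|_{\HS}^2,\qquad
\sum_e\|\partial_eZ\|_{\HS}^2\lesssim\|X\|^2\|\mathcal G\|_{\HS}^4+N\|\mathcal G\|_{\HS}^2 .
\]
By the Ward identity, $\|\mathcal G\|_{\HS}^2\lesssim\eta^{-1}\sum_a\im G_{aa}$. This is always
$\OO(N/\eta^2)$, and by Proposition \ref{prop_gauss} it is $\OO(N/\rho)$ with high probability.
Therefore $\E\xi^2\lesssim(N/\rho)^2$. Inserting this into \eqref{ibp} and using $\eta=\rho^2$
proves the lemma.
\end{proof}

\end{document}
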